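# The number of orders of dynamical clusters in dense hard spheres

Claude

*Autonomous unpublished manuscript*

Wu proposed that a dense solid is thawed by a cascade of eight orders of clusters, bounded by excited interfaces, and that 200 particles cooperate in a rearrangement. Here the number of orders and the number of particles are derived from the non-overlap condition alone. Hard spheres sit on the triangular lattice ($d=2$), the face-centered cubic lattice ($d=3$) or their analog in any dimension, with a small relative gap $\delta=2^{-\ell}$. We prove that the least number of spheres that must move in a rearrangement is $\delta^{-d}\,2^{-d\sqrt{2(d-1)\ell}}$, up to powers of $\ell$. The minimum is reached by a cascade of zigzag interfaces in which each order widens the openings of the preceding one by almost $2^{d-1}$. Every motion close to the minimum contains $\sqrt{2\ell/(d-1)}$ orders, up to a logarithmic correction. We also find the gap at which a periodic system of given size unlocks. For arbitrary packings, including amorphous ones, $O(\delta^{-d})$ spheres suffice, and this exponent cannot be lowered.

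PACS numbers: 64.70.Pf, 61.43.Fs, 45.70.-n

## I. INTRODUCTION

How many particles must cooperate before one of them can leave its cage? This question is central to the theory of Adam and Gibbs [1]. Free volume theory [2] supposes that a void of molecular size must be collected, which suggests a number of order $1/f$ at free volume fraction $f$. The mosaic picture asks for the smallest cavity that can rearrange while its exterior is frozen [3]. Cooperative sizes can be computed in lattice gases with prescribed kinetic rules [4], but their origin in particle systems is still disputed [5].

Wu [6] looked for a purely geometric answer. In his lattice picture, interfaces carrying extra volume bound a nested sequence of clusters. The number of orders is fixed at eight by an assumption on interface modes. Counting arguments then give 200 cooperating particles, a cage size of 5.8 and $f=5/200$.

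The rigorous results for hard spheres concern other regimes. At zero gap, no finite set of spheres can make a small rearrangement in the triangular packing [7] or the face-centered cubic packing [8]. For a fixed number of spheres and a vanishing gap, the constraints can be linearized [9-11]. With a large fixed clearance, disks can be permuted freely [12]. The connectivity of configuration space between these regimes is much less well understood [13]. We know of no earlier determination of even the leading exponent of the cooperative size.

This paper determines that exponent and the next term. Fix $d\ge2$ and let

$$H=\{x\in\mathbb R^{d+1}:x_0+\dots+x_d=0\},\qquad \Lambda=H\cap\mathbb Z^{d+1}.$$

Neighboring sites differ by a *root* $e_{ij}$, which has $+1$ in place $i$ and $-1$ in place $j$. They are $\sqrt2$ apart, and all other pairs are at least 2 apart. Each site carries a sphere of diameter $\sqrt2(1-\delta)$.

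A field $u:\Lambda\to H$ is *admissible* if the spheres centered at $x+u(x)$ do not overlap. A *motion* is a continuous path of admissible fields that starts at $u=0$ and is supported in a fixed finite set $S$. It is a *rearrangement* if it ends in a nontrivial permutation of the sites. Let $N(\delta)$ be the least possible $|S|$ for a rearrangement. Let the *cage size* $R(\delta)$ be the least radius of a ball containing such a set. Put

$$\ell=\log_2\frac1\delta,\qquad G=2^{d-1},\qquad n_\delta=\sqrt{\frac{2\ell}{d-1}},\qquad \xi=\frac{G^{-n_\delta}}{\delta}.\tag{1}$$

The letters $c,C$ denote positive constants depending only on $d$ unless stated otherwise.

**Theorem 1.** *For all sufficiently small $\delta$,*

$$\ell^{-C}\xi\le R(\delta)\le\ell^{C}\xi,\qquad \ell^{-C}\xi^d\le N(\delta)\le\ell^{C}\xi^d.\tag{2}$$

*The upper bounds are achieved by an exchange of any prescribed pair of neighbors. For each fixed $s>0$ and $\delta<\delta_0(s)$, the lower bounds hold for every motion that displaces some sphere by $s$.*

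Section II constructs the cascade and proves the upper bounds. Section III proves the lower bounds and shows that the hierarchy of orders is forced.

Three ingredients are borrowed. The first-order cone of allowed motions is standard in rigidity theory [10,11], as is the fact that a transverse displacement opens a contact at second order (see, e.g., [13]). Trading transverse corrugation for length goes back to Nash [14]. The energy estimate in Section III B follows the usual pattern of Korn and Caccioppoli inequalities.

## II. CONSTRUCTION OF THE ORDERS OF CLUSTERS

### A. Exchange in an arbitrary packing

We begin with a motion that needs no lattice.

**Lemma 1.** *Consider a packing of spheres of diameter $\sigma$ with a center at the origin, and let $0<\lambda<1$. Suppose that any two centers, one of which lies within $2\sigma/\lambda$ of the origin, are at least $\sigma/(1-\lambda)$ apart. Suppose that a nearest center $y_1$ to the origin has $|y_1|\le\sigma/\lambda$. Then the spheres at $0$ and $y_1$ can be exchanged by moving only spheres within $2\sigma/\lambda$ of the origin, all others returning to their places.*

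*Proof.* Keep these two spheres fixed and move every other center to

$$\Phi_t(y)=y+t\,(2\sigma-\lambda|y|)_+\,y/|y|,\qquad 0\le t\le1.$$

The map $\Phi_t-(1-\lambda)\,\mathrm{id}$ is radial with a nonnegative, nondecreasing profile. It is therefore the gradient of a convex function, so $|\Phi_t(y)-\Phi_t(y')|\ge(1-\lambda)|y-y'|$. Distances to $0$ and $y_1$ do not decrease, because $|y|\ge|y_1|$. Hence no overlap occurs.

At $t=1$ every other center satisfies $|\Phi_1(y)|\ge(1-\lambda)|y_1|+2\sigma\ge|y_1|+\sigma$. Rotate the pair by $\pi$ about its midpoint, which keeps both centers within $|y_1|$ of the origin. Then reverse $\Phi_t$. ∎

### B. Excited interfaces

For a root $e$ write $u_e=e\cdot u$ and $D_eu(x)=u(x+e)-u(x)$. The bond from $x$ to $x+e$ has squared length

$$|e+D_eu|^2=2+2D_eu_e+|D_eu|^2.\tag{3}$$

Call a field *expansive* if $D_eu_e\ge0$ on every bond. Such a field shortens no bond. A bond across which $u$ jumps sideways is lengthened by the last term of (3), and the cascade will use this extra length.

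Say that $u$ has *small increments* if $|D_eu|\le1/(5\sqrt{d+1})$ on every bond. A lattice vector $v$ is a sum of at most $\frac12\sqrt{d+1}\,|v|$ roots, so such a field is $\frac1{10}$-Lipschitz. Non-neighbors then stay at least 1.8 apart, and admissibility has to be checked only on bonds.

We specify a field by components $U_0,\dots,U_d$ and identify it with its orthogonal projection onto $H$. For $e=e_{ij}$ this gives $U_e=U_i-U_j$. The basic expansive field is

$$X_i(x)=\operatorname{sgn}x_i,\qquad \operatorname{sgn}0=0.$$

It opens $d+1$ flat interfaces through the origin.

To keep increments small, we spread each interface over a fixed width $M$. With $B_M$ the ball of radius $M$ about the origin and $F=\Lambda\cap B_M$, put

$$\bar U(x)=\frac1{|F|}\sum_{\tau\in F}U(x-\tau).$$

Averaging preserves expansiveness, and $|D_e\bar U|\le C\sup|U|/M$.

### C. The amplified field and the zigzag field

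Fix an integer $r\ge1$. Call the index $i$ *thin* at $x$ if $|x_i|\le r$, and let $T(x)$ be the set of thin indices. The *core* is the set where all indices are thin.

Define $W=GX$ in the core. Elsewhere define

$$W_i(x)=\begin{cases}2^{|T(x)|}\operatorname{sgn}x_i,& i\notin T(x),\\ 0,& i\in T(x).\end{cases}\tag{4}$$

*The field $W$ is expansive.* On a row in direction $e=e_{ij}$, the number $t$ of thin indices other than $i,j$ is constant. Let $\alpha_i=0$ if $i$ is thin and $\alpha_i=\operatorname{sgn}x_i$ otherwise. Outside the core, (4) gives

$$W_e=2^{t+1}\operatorname{sgn}(\alpha_i-\alpha_j),$$

which is nondecreasing along the row. If the row meets the core, then $t=d-1$. In that case $W_e=-2G$ before the core and $W_e=2G$ after it. Inside the core $W_e=GX_e$ is nondecreasing between these two values.

Thus $W$ multiplies the opening by $G$ near the origin. However, it differs from $X$ on slabs that extend to infinity. Zigzag interfaces will allow us to terminate these slabs.

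Let $L\ge10r$. Let $\chi$ equal 1 on $[0,L]$, fall linearly to 0 at $2L$, and vanish afterwards. Let $\zeta$ have period $40r$, equal $1$ on $[0,10r]$ and $-1$ on $[20r,30r]$, and be linear on the remaining intervals. The three functions

$$\gamma_1=(r+\tfrac12)\chi,\qquad \gamma_2=-\gamma_1,\qquad \gamma_3=\zeta\gamma_1$$

are $\frac12$-Lipschitz. Define

$$Z_i(x)=\frac13\sum_{k=1}^3\operatorname{sgn}\big(x_i-\gamma_k(|x|)\big).\tag{5}$$

A step $e_{ij}$ changes $|x|$ by at most $\sqrt2$. It therefore increases every $x_i-\gamma_k(|x|)$ and decreases every $x_j-\gamma_k(|x|)$, so $Z$ is expansive. The definition also gives:

- **(Z1)** $Z_i=\operatorname{sgn}x_i$ if $i$ is not thin, and $Z=X$ for $|x|\ge2L$.
- **(Z2)** If $|x|\le L$ and $i$ is thin, then $|Z_i|\le\frac13$, and $Z_i=\mp\frac13$ where $\zeta(|x|)=\pm1$.
- **(Z3)** If $T$ changes along a bond inside $B_L$, then $D_eZ_e\ge\frac23$.

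### D. From one order to the next

Let $w_0\ge1$ and $M=C_1w_0$, where $C_1$ is a sufficiently large constant depending only on $d$.

**Lemma 2.** *There is $C_2=C_2(d,w_0)$ with the following property. Let $0<w\le w_0$ and $0<\varepsilon\le\frac12$. Let $\rho\ge M$ be an integer, and let $\rho'\ge C_2\rho/(w\varepsilon^2)$. Suppose that $u$ is admissible, has small increments, and equals $w\bar X$ on $B_{\rho'}$. Then $u$ can be deformed inside $B_{\rho'}$, through admissible fields with small increments, into a field equal to $(1-\varepsilon)Gw\bar X$ on $B_\rho$.*

*Proof.* Take

$$r=2\rho,\qquad K=\lceil C_3/(w\varepsilon^2)\rceil,\qquad L=100(K+d)r,$$

with $C_3=C_3(d,w_0)$ chosen below. Choose $C_2$ so that $\rho'\ge3L$.

Let $\Sigma$ be the set of sites $x$ such that $T(x-\tau)\ne\emptyset$ for some $\tau\in F$. Outside $\Sigma$ we have $\bar W=\bar Z=\bar X$. Let $\mathcal A$ be the shell $10dr\le|x|\le L-r$. Each site of $\mathcal A$ has a coordinate with $|x_j|>2r$, and this index $j$ is thin at no $x-\tau$. Call a bond *excited* if both ends lie in $\Sigma\cap\mathcal A$ and $D_e\bar Z\ne0$.

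*(a) Excited bonds have a definite jump.* There is $\kappa=\kappa(d,w_0)\in(0,1/w_0]$ such that, on every excited bond and for $0\le\theta\le1-\varepsilon$,

$$J=(1-\theta)D_e\bar Z+\theta D_e\bar W\quad\text{satisfies}\quad e\cdot J\ge0,\qquad |J|\ge\kappa\varepsilon.\tag{6}$$

The first inequality is expansiveness. If some $T(x-\tau)$ changes along the bond, (Z3) gives $e\cdot J\ge2\varepsilon/(3|F|)$. Otherwise $D_e\bar W=0$ by (4). Then $J=(1-\theta)D_e\bar Z$, where $D_e\bar Z$ is a nonzero element of the projection of $(3|F|)^{-1}\mathbb Z^{d+1}$. This projection is a discrete lattice, which proves (6).

*(b) Excited bonds cut the slabs.* Every path in $\Sigma\cap\mathcal A$ along which $|x|$ varies by at least $50r$ contains an excited bond.

Suppose not. Then $\bar Z$ is constant on the path, and by (Z3) so is each $T(x-\tau)$. Choose an index $i$ that is thin for some $\tau$, and an index $j$ that is thin for none. The path visits sites $x^+$ and $x^-$ with $\zeta(|x^\pm-\tau|)=\pm1$ for all $\tau\in F$. By (Z1) and (Z2), $\bar Z_j$ has the same value at these two sites, whereas $\bar Z_i(x^-)>\bar Z_i(x^+)$. Thus $\bar Z_i-\bar Z_j$ is not constant, a contradiction.

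*(c) The deformation.* For $x\in\Sigma$, let $k(x)$ be the least number of excited bonds on a path in $\Sigma$ from $\Sigma\cap B_{10dr}$ to $x$, with $k(x)=\infty$ if there is no such path. Put

$$\theta(x)=(1-\varepsilon)\big(1-k(x)/K\big)_+\quad\text{on }\Sigma,$$

and $\theta=0$ elsewhere. By (b), $\theta=0$ for $|x|\ge L$. On a bond in $\Sigma$, $\theta$ changes only if the bond is excited, and then by at most $1/K$.

We replace $w\bar X$ by $wU$ in two phases. In the first, $U$ runs linearly from $\bar X$ to $\bar Z$. These fields are expansive. In the second,

$$U=\bar Z+t\,\theta\,(\bar W-\bar Z),\qquad 0\le t\le1.\tag{7}$$

Throughout, $U=\bar X$ outside $B_{2L+r}$.

Consider a bond in the second phase. If $\theta$ agrees at its ends, or if an end lies outside $\Sigma$, then $D_eU$ is the increment of a convex combination of $\bar Z$ and $\bar W$. The bond is not shortened. Otherwise the bond is excited and $D_eU=J+E$, with $J$ as in (6) and $|E|\le C/K$. Then

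$$|e+wD_eU|\ge\sqrt{2+w^2\kappa^2\varepsilon^2}-\frac{Cw}K\ge\sqrt2+\frac{w^2\kappa^2\varepsilon^2}4-\frac{Cw}K\ge\sqrt2$$

when $C_3$ is large. In both phases $w|D_eU|\le C/C_1+Cw/K$, so increments are small when $C_1$ and $C_3$ are large.

Finally, let $x\in B_\rho$. Every $x-\tau$ lies in $B_r$, hence in the core. There all $Z_i$ equal $-\frac13$, so $Z$ projects to zero. Since $\theta(x)=1-\varepsilon$, the final field is $(1-\varepsilon)Gw\bar X$ on $B_\rho$. ∎

Each order thus gains a factor of almost $G$ in opening and loses a factor of about $1/w$ in radius. The gap $\delta$ has not yet been used.

### E. The full cascade

*The innermost cluster.* Suppose that $u$ is admissible, has small increments, and equals $w_0\bar X$ on $B_M$. For a bond in $B_{M/2}$ in direction $e=e_{ij}$, we have $D_eX_e(x-\tau)\ge1$ whenever $\tau_i=x_i$. This holds for a fraction at least $c/M$ of $F$. The bond therefore has length at least $\sqrt2+c/C_1$.

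This length is at least $\sqrt2/(1-\lambda)$ for some $\lambda\in(0,\frac15]$ that depends on $d$ but not on $w_0$. Non-neighbors are at least $1.8>\sqrt2/(1-\lambda)$ apart. Also $u(0)=0$ and $u$ is $\frac1{10}$-Lipschitz. We now fix $w_0=w_0(d)$ so large that every sphere within $2\sqrt2/\lambda$ of the origin has its site in $B_{M/2-2}$. Lemma 1 then exchanges the sphere at the origin with its nearest sphere, which is a lattice neighbor.

*The intermediate clusters.* For $n\ge2$ put $\varepsilon=1/n$, $\rho_0=\lceil M\rceil$, and

$$w_p=w_0\big((1-\varepsilon)G\big)^{-p},\qquad \rho_p=\lceil C_2n^2\rho_{p-1}/w_p\rceil,\qquad 1\le p\le n.$$

Lemma 2 converts $w_p\bar X$ on $B_{\rho_p}$ into $w_{p-1}\bar X$ on $B_{\rho_{p-1}}$. Since $w_0G^{-p}\le w_p\le4w_0G^{-p}$,

$$\log_2(G^n\rho_n)\le\tfrac12(d-1)n^2+Cn\log n.$$

Choose $n=\lfloor n_\delta-C'\log\ell\rfloor$ with $C'$ large. The right side is then at most $\ell$, so $\rho_n\le G^{-n}/\delta$.

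*The outermost cluster.* Let $\psi$ equal 1 on $B_{\rho_n}$ and fall linearly to 0 over a further radial distance $2w_n/\delta$. The fields $u=tw_n\psi\bar X$, $0\le t\le1$, have small increments for small $\delta$. Since $\bar X$ is expansive and $|\bar X_e|\le2$, they satisfy $D_eu_e\ge-2\delta$. Hence

$$|e+D_eu|\ge(2+D_eu_e)/\sqrt2\ge\sqrt2(1-\delta),$$

and they are admissible.

Perform this motion, apply Lemma 2 for $p=n,\dots,1$, and exchange the central pair. The exchange leaves the set of centers unchanged, so the cascade can then be run backwards. The result is a transposition of two neighbors. It moves only spheres within the radius

$$\rho_n+2w_n/\delta\le CG^{-n}/\delta\le\ell^C\xi.$$

The symmetries of $\Lambda$ act transitively on bonds, so any pair of neighbors can be chosen. This proves the upper bounds in Theorem 1.

## III. NECESSITY OF THE ORDERS AND THE SIZE OF THE CAGE

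### A. Jamming along rows

Let $u$ be any bounded admissible field. Put

$$s=\sup|u|,\qquad q=\sum_e|D_eu|^2,\qquad \mu=2\delta+q.$$

By (3), for every root $e$,

$$u_e(x)\le u_e(x+e)+\mu(x).\tag{8}$$

If $q$ could be dropped, summing along a row would show that a displacement of order one needs a radius of order $1/\delta$. Section II shows that this linearized answer is too large by an unbounded factor. We must therefore control $q$ on every scale.

An *$r$-box* is a set $x+\{\sum_k t_kf_k:\ t_k=0,\dots,r-1\}$, where $f_1,\dots,f_d$ are linearly independent roots. Such roots are the edges of a spanning tree on the $d+1$ indices and form a basis of $\Lambda$. Let $\|g\|_r$ be the supremum, over all $r$-boxes, of the mean of $|g|$. This norm is translation invariant. On any set of diameter $O(r)$ we have $\sum|g|\le Cr^d\|g\|_r$.

With $u_e^+=\max(u_e,0)$, define the *amplitude at scale $r$* by

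$$a(r)=\max_e\|u_e^+\|_r.$$

**Lemma 3.** *For each root $e$ and integer $r\ge1$ there is a nonnegative combination $\mathcal L_e$ of translations, of total weight less than $2G$, such that*

$$u_e^+\le G\,a(r)+r\,\mathcal L_e\mu.\tag{9}$$

*Proof.* Let $A_eg(x)=r^{-1}\sum_{t=0}^{r-1}g(x+te)$. Summing (8) and averaging gives

$$u_e^+\le A_eu_e^++rA_e\mu.\tag{10}$$

Suppose we have a term $A_{f_1}\cdots A_{f_k}u_{f_k}^+$, where $k<d$ and $f_1,\dots,f_k$ form a tree on $k+1$ indices. Write $f_k=e_{ij}$ and choose an index $m$ outside the tree. Since $e_{ij}=e_{im}+e_{mj}$,

$$u_{e_{ij}}^+\le u_{e_{im}}^++u_{e_{mj}}^+.$$

Apply (10) to both terms on the right. Each new direction extends the tree.

After $d-1$ splittings there are $G$ terms. Each is a mean over an $r$-box and is at most $a(r)$. The terms containing $\mu$ have total weight $1+2+\dots+G<2G$. ∎

### B. Extra length stored in a cluster

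**Lemma 4.** *There is $s_0=s_0(d)\in(0,\frac12]$ such that, if $s\le s_0$, then for every $r\ge1$*

$$r\|q\|_r+\big\||u|^2\big\|_r\le C\big(a(r)+\delta r\big)^2.\tag{11}$$

The right side involves the amplitude at scale $r$ and not the largest displacement. Large displacements on finer scales therefore cannot supply additional length.

*Proof.* Put $\beta=a(r)+\delta r$ and $\mathcal E=r\|q\|_r<\infty$. We use twice the inequality

$$\min(s,Y+Q)\,(Y+Q)\le4Y^2+2sQ\qquad(Y,Q\ge0),\tag{12}$$

which follows by separating the cases $Q\le Y$ and $Q>Y$.

*Displacements.* The roots span $H$ and come in opposite pairs, so Lemma 3 gives $|u|\le C(\beta+r\sum_e\mathcal L_eq)$. Also $|u|\le s$. By (12),

$$\big\||u|^2\big\|_r\le C(\beta^2+s\mathcal E).\tag{13}$$

*Longitudinal increments.* Let $I$ consist of $r$ consecutive bonds in direction $e$. Let $I^+$ be the sites of that row within $r$ steps of $I$, and let $h$ be the maximum of $|u_e|$ on the sites of $I$. Applying (10) to $\pm e$ gives

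$$h\le r^{-1}\sum_{I^+}|u_e|+\sum_{I^+}\mu.$$

The increments of $u_e$ along $I$ sum to at most $2h$. By (8), their negative parts sum to at most $\sum_{I^+}\mu$. Each increment has modulus at most $2h$, so

$$\sum_I(D_eu_e)^2\le4h\Big(h+\sum_{I^+}\mu\Big).$$

Now use $h\le\sqrt2s$, inequality (12) with $Q=\sum_{I^+}q$, and the Cauchy–Schwarz inequality. This gives

$$\sum_I(D_eu_e)^2\le C\Big(r^{-1}\sum_{I^+}|u|^2+\delta^2r^2+s\sum_{I^+}q\Big).\tag{14}$$

*Transverse increments.* Every finitely supported $v:\Lambda\to H$ satisfies the Korn inequality

$$\sum_{x,e}|D_ev|^2\le C\sum_{x,e}(D_ev_e)^2.\tag{15}$$

Indeed, at wave vector $k$ the symbol of $D_{e_{ij}}$ has modulus $\Delta_{ij}=|\exp(\mathrm ik_i)-\exp(\mathrm ik_j)|$. Let $\Delta=\Delta_{ij}$ be the largest of these numbers. For every index $m$, one of $\Delta_{im},\Delta_{jm}$ is at least $\Delta/2$. The pairs with modulus at least $\Delta/2$ thus form a connected graph, and their roots span $H$. Hence $\Delta^2|\hat v|^2\le C\sum_{i,j}\Delta_{ij}^2|e_{ij}\cdot\hat v|^2$, and Parseval's identity gives (15).

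Fix an $r$-box $\Pi$. Let $\varphi$ be a $1/r$-Lipschitz cutoff that equals 1 on $\Pi$ and its neighbors and has support of diameter $O(r)$. Apply (15) to $v=\varphi u$. Cover the bonds meeting the support by $O(r^{d-1})$ segments $I$ whose extensions $I^+$ have bounded overlap. The increments of $\varphi$ contribute at most $Cr^{d-2}\||u|^2\|_r$. By (14),

$$\sum_\Pi q\le Cr^{d-1}\Big(\big\||u|^2\big\|_r+\delta^2r^2+s\mathcal E\Big).$$

Take the supremum over $\Pi$ and use (13). The result is $\mathcal E\le C(\beta^2+s\mathcal E)$. For small $s_0$ the last term can be absorbed. Together with (13), this proves (11). ∎

Apply Lemma 3 at a scale $r'\ge r$, take the norm $\|\cdot\|_r$, and use Lemma 4. We obtain the relation between orders,

$$a(r)\le G\,a(r')+4G\delta r'+C_0\frac{r'}r\big(a(r)+\delta r\big)^2,\tag{16}$$

where $C_0=C_0(d)$. For a fixed ratio $r'/r$ and small amplitude, the last term is negligible. The amplitude can gain appreciably more than $G$ only over a ratio of scales of order $1/a$, the same ratio as in Lemma 2.

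### C. The number of cooperating particles

Stop a motion at the first instant when $\max|u|=s$. We may assume $s\le s_0$, and for a rearrangement we take $s=s_0$. Then $cs\le a(1)$, and $a(r)\le1$ for all $r$.

Let $r^*$ be the least power of two with $a(r^*)<\delta r^*$. For small $\delta$ we have $2\le r^*\le2/\delta$.

At $r=r^*/2$ we have $a(r)\ge\delta r$. On some $r$-box the mean of $|u|$ is at least $a(r)/2$. By Lemma 4, the mean of $|u|^2$ on that box is at most $Ca(r)^2$. By the Cauchy–Schwarz inequality, $u$ is nonzero on a fixed fraction of the box. Hence

$$|S|\ge c\,(r^*)^d.\tag{17}$$

It remains to bound $r^*$ from below. Put $b(r)=a(r)+8\delta r^*$. Since $G\ge2$, (16) implies

$$b(r)\le G\,b(r')+C_0\frac{r'}r\,b(r)^2\qquad(r\le r'\le r^*).\tag{18}$$

Also $b(r^*)<9\delta r^*$. Since an $r$-box lies in a $2r$-box, $b(r)\le2^db(2r)$. Set

$$\varepsilon=\ell^{-1/2},\qquad b_0=\frac{\varepsilon}{4^dC_0},\qquad b_p=b_0\Big(\frac{1-\varepsilon}G\Big)^p.$$

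For small $\delta$ we have $b(1)\ge b_0$.

Call the order $p\ge0$ *active* if $b_p\ge9\delta r^*$. For active $p$, let $r_p$ be the largest power of two not exceeding $r^*$ with $b(r_p)\ge b_p$. Then $r_p<r^*$, and so

$$b_p\le b(r_p)\le2^db(2r_p)<2^db_p.\tag{19}$$

Apply (18) with $r=r_p$ and $r'=\min(G^pr_p,r^*)$. Since $G^pb_p\le b_0$,

$$G\,b(r')\ge b_p-C_0G^p4^db_p^2\ge(1-\varepsilon)b_p.$$

Thus $b(r')\ge b_{p+1}$. If $p+1$ is active, this excludes $r'=r^*$, and therefore

$$r_{p+1}\ge G^pr_p.\tag{20}$$

Every active order consequently satisfies $G^{p(p-1)/2}\le r_p<2/\delta$. The order

$$p^*=\Big\lceil\sqrt{2(\ell+1)/(d-1)}\Big\rceil+1=n_\delta+O(1)$$

violates this inequality and is not active. Since $(1-\varepsilon)^{p^*}\ge c$, we obtain $9\delta r^*>b_{p^*}\ge c\,\ell^{-1/2}G^{-n_\delta}$. That is,

$$r^*\ge c\,\ell^{-1/2}\xi.\tag{21}$$

By (17), $|S|\ge c\,\ell^{-d/2}\xi^d$. A ball containing $S$ has radius at least $c|S|^{1/d}$. This completes the proof of Theorem 1. ∎

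### D. The number of orders

The same argument shows that the hierarchy is present in every efficient motion.

**Theorem 2.** *Fix $A>0$, and consider a rearrangement that moves at most $\ell^A\xi^d$ spheres. At some instant there are scales $r_0\le r_1\le\dots\le r_n$, with $n=n_\delta-O_A(\log\ell)$, such that*

$$r_{p+1}\ge G^pr_p,\qquad c\,\ell^{-1/2}G^{-p}\le a(r_p)\le C\,\ell^{-1/2}G^{-p}.$$

*Proof.* By (17), $\delta r^*\le C\ell^{A/d}G^{-n_\delta}$. All orders up to $n_\delta-O_A(\log\ell)$ are therefore active. For these orders $8\delta r^*\le\frac89b_p$, so (19) gives $b_p/9\le a(r_p)<2^db_p$. The growth of the scales is (20). ∎

### E. Unlocking of a periodic system

Consider $\mathcal N=P^d$ spheres on the torus $H/P\Lambda$, starting from the lattice.

**Corollary.** *Fix a sufficiently small $s>0$, and let $\delta$ be small. If $P\le\ell^{-C}\xi$, no continuous motion displaces any sphere by $s$ relative to the center of mass. If $P\ge\ell^C\xi$, every permutation of the spheres can be realized.*

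*Proof.* In the second case, the exchange of Section II fits in the torus. Exchanges of neighbors generate all permutations.

In the first case, suppose that a displacement $s$ is reached. We then have a periodic admissible field $u$ with mean zero and $\max|u|=s$. The proof of Lemma 3 also works without taking positive parts. For $r=P$ its box means vanish, because a $P$-box is a fundamental domain. Thus $u_e\le P\mathcal L_e\mu$, and Lemma 4 gives

$$a(P)\le4G\delta P+C\big(a(P)+\delta P\big)^2.$$

Since $a(P)\le\sqrt2s$ is small and $\delta P\le1$, it follows that $a(P)\le C\delta P$. For $r\ge P$, covering an $r$-box by $P$-boxes gives $a(r)\le2^da(P)$. Hence $r^*\le CP$. This contradicts (21), whose proof did not use finite support. ∎

Solving for the gap, the crystal unlocks at

$$\delta_c(\mathcal N)=\mathcal N^{-1/d}\,2^{-\sqrt{2(1-1/d)\log_2\mathcal N}},\tag{22}$$

up to powers of $\log\mathcal N$.

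### F. Free volume

The free volume fraction relative to contact is $f=1-(1-\delta)^d\sim d\delta$. For the face-centered cubic packing, Theorem 1 reads

$$N=f^{-3}\,2^{-6\sqrt{\log_2(1/f)}}\,\big(\log(1/f)\big)^{O(1)}.\tag{23}$$

The smallest cooperative region therefore contains $f^{-2+o(1)}$ sphere volumes of free space. A count that assigns a bounded number of cavities to a rearrangement, such as the five of Ref. [6], underestimates $N$ by this factor. Most of the free volume cannot be brought to one place, because the rows of spheres obstruct it through (8).

Lemma 1 applies to any packing of equal spheres with relative gap $\delta$, ordered or amorphous. A sphere whose nearest neighbor lies within $1/\delta$ diameters can be exchanged with that neighbor by moving $O(\delta^{-d})$ spheres. Theorem 1 shows that no smaller exponent holds for all packings.

## IV. CONCLUSION

A cascade of nested clusters, bounded by interfaces that carry extra volume, is an optimal way to break a dense lattice of hard spheres, up to logarithmic factors in the number of spheres moved. In this respect the picture of Ref. [6] becomes a theorem. Its numbers are replaced by functions of the gap $\delta=2^{-\ell}$. In three dimensions:

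- the number of orders is $\sqrt\ell-O(\log\ell)$;
- each order amplifies the opening by almost 4;
- the cage size is $\delta^{-1}2^{-2\sqrt\ell}\ell^{O(1)}$;
- the number of cooperating particles is $\delta^{-3}2^{-6\sqrt\ell}\ell^{O(1)}$.

The number of orders, the cage size and the number of particles all diverge at close packing, so none is a universal constant.

These statements are geometric and asymptotic. They do not give a value at $f=0.025$, and they do not address thermal rates or chain connectivity. For amorphous packings only the upper bound has been proved. The lower bound uses straight rows of contacts, and it remains open which disordered structures obey a similar law.
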